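# Quantum hypersurfaces in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Höhn, Russo and Smith extended the Page-Wootters formalism to parametrized field theory, at a formal level and in 1+1 dimensional Minkowski space. In higher dimensions, evolution between curved slices is generically not unitary in a fixed Fock representation. We give a rigorous construction for the Klein-Gordon field in any spatial dimension $d$. It covers all globally hyperbolic spacetimes with compact Cauchy surfaces and, for positive mass, compactly supported deformations of a hyperplane in Minkowski space. The canonical fields act on one separable Fock space through finitely many derivatives of the geometry at the slice. The Hamiltonians are essentially self-adjoint on a common domain, the constraints close without anomaly, and conditional states obey the Tomonaga-Schwinger equation. We also determine exactly when a fixed representation suffices. For $d\ge2$, evolution between two slices is unitarily implementable if and only if their induced metrics agree together with $\lfloor d/2\rfloor$ normal derivatives. In 3+1 dimensions the matter representation is therefore labeled by the induced metric and the extrinsic curvature. Finally, we bound the particle creation caused by a change of embedding frame.

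## I. Introduction

A generally covariant theory has no external time, and its dynamics must be read from correlations between its parts. Page and Wootters [1] did this for mechanical systems by conditioning a solution of the constraint on a clock reading. In field theory the reading is an entire hypersurface. The simplest model is parametrized field theory (PFT), in which the embedding of that hypersurface is a canonical variable [2].

Höhn, Russo and Smith [3] combined these ideas. They obtained the Tomonaga-Schwinger equation for the conditional state, an equivalence with relational observables and a Heisenberg picture, and a frame-dependent particle number. Their treatment is formal and confined to 1+1 dimensional Minkowski space. They list higher dimensions and curved backgrounds as open directions.

The restriction on dimension is serious. In 1+1 dimensions functional evolution is unitary, and it becomes integrable once an anomaly potential is included [4,5]. In higher dimensions Helfer [6] and Torre and Varadarajan [7] showed that it is generically not unitarily implementable.

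There are several responses to this obstruction. Varadarajan [8] attached a Fock space to each embedding by evolving the vacuum from a flat slice. His kinematical Hilbert space is nonseparable, and above 1+1 dimensions it supports finite gauge transformations but not their generators. Slice-dependent representations were also advocated in Refs. [9], and time-dependent rescalings restore unitarity in homogeneous cosmologies [10]. Schrödinger equations with a connection term were proposed in Refs. [11,12], where in Ref. [11] unitarity is conditional on a Hilbert-Schmidt property. Giddings and Perkins [13] found a leading-order necessary condition for two slices to carry equivalent representations, and left sufficiency open.

In this article we prove two main results.

1. The Tomonaga-Schwinger equation and the Page-Wootters reduction hold in every dimension, for arbitrary lapse and shift (Theorems 1 and 2). Apart from a c-number that fixes a phase, the Hamiltonians are built from the geometry at the slice, without solving the field equation.
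2. The equivalence class of the matter representation on a slice is labeled exactly by a finite jet of the metric (Theorem 3). This turns the generic obstruction of Ref. [7] into a necessary and sufficient condition, and shows that the condition of Ref. [13] is not sufficient.

Our tools have known sources. Pseudodifferential factorization of the wave operator is a standard route to Hadamard states [14], and its truncations give adiabatic states [15]. We use it for all deformations of a slice at once. Reading the metric off the resulting symbol adapts the method of Lee and Uhlmann for the Dirichlet-to-Neumann map [16]. The treatment of the phase follows the idea of Refs. [4,5]. An analog of Theorem 3 for Dirac fields in external electromagnetic potentials is due to Deckert and Merkl [17].

Section II sets up the classical theory and Sec. III quantizes it. Section IV contains the Page-Wootters reduction and the classification of representations. Section V treats frame changes, and Sec. VI discusses limitations. Technical proofs and the case of Minkowski space are in the appendices. We set $\hbar=c=1$ and use the signature $(-,+,\dots,+)$.

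## II. Parametrized field theory on a curved background

Let $(\mathcal M,g)$ be globally hyperbolic of dimension $d+1\ge2$, with a compact connected Cauchy surface $\Sigma$. The real field obeys $(\Box_g-m^2)\phi=0$ with $m\ge0$. Let $\mathcal E$ be the space of smooth spacelike Cauchy embeddings $X:\Sigma\to\mathcal M$ that can be joined to a fiducial embedding $X_0$ by a smooth path of such embeddings.

In Gaussian normal coordinates based on $X$, the metric is $-dt^2+\gamma_t$. We define

$$
j^r(X):=(\gamma_t,\partial_t\gamma_t,\dots,\partial_t^r\gamma_t)\big|_{t=0},\qquad r_*:=\lfloor d/2\rfloor .
$$

Thus $j^1(X)=(\gamma,2K)$, where $K$ is the extrinsic curvature.

Fix an auxiliary Riemannian metric on $\Sigma$, with volume element $dx$, and put $\Lambda=(1-\Delta_{\rm aux})^{1/2}$. We use $dx$ to identify densities with functions, and work in charts where $dx$ is Lebesgue measure. For an operator $O$ on $L^2(\Sigma,dx)$, we write $O^T$ for its transpose, $\bar O$ for its complex conjugate and $\|O\|_2$ for its Hilbert-Schmidt norm.

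A tangent vector to $\mathcal E$ is a deformation $v=Nn+N^i\partial_iX$, with $n$ the future unit normal. Put

$$
\nu=\frac N{\sqrt\gamma},\qquad L=N^i\partial_i,\qquad Q=-\partial_iN\sqrt\gamma\,\gamma^{ij}\partial_j+N\sqrt\gamma\,m^2 .
$$

With $\Pi$ the embedding momentum, the constraints of PFT are [2]

$$
C[v]=\Pi[v]+\int dx\,\big(\tfrac12\nu\pi^2+\pi L\phi+\tfrac12\phi Q\phi\big)\approx0. \tag{1}
$$

Along a path $X_s$ with velocity $v$ they generate

$$
\dot\phi=\nu\pi+L\phi,\qquad \dot\pi=-Q\phi-L^T\pi . \tag{2}
$$

The resulting symplectic map $T(Y,X)$ takes the Cauchy data of a solution on $X$ to its data on $Y$. It does not depend on the path.

## III. Dirac quantization

Let $\mathrm{Op}^k$ denote the classical pseudodifferential operators of order $k$ on $\Sigma$, and $\mathrm{Op}^{-\infty}$ the smoothing operators. An element of $\mathrm{Op}^k$ with nonzero principal symbol is Hilbert-Schmidt exactly when $2k<-d$.

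### A. Positive frequency relative to a hypersurface

We seek a relation $\pi=-iA\phi$ that selects positive frequencies. For any family $A(s)$, Eq. (2) shows that $w=\pi+iA\phi$ obeys

$$
\dot w=(iA\nu-L^T)w+\rho\,\phi,\qquad
\rho:=i\dot A+A\nu A+i(AL+L^TA)-Q. \tag{3}
$$

The relation is thus preserved when $\rho=0$. One choice of $A$ achieves this, modulo smoothing operators, for all deformations together.

**Lemma 1.** *There is an assignment $X\mapsto\mathfrak A_X\in\mathrm{Op}^1/\mathrm{Op}^{-\infty}$, with $\mathfrak A_X^T=\mathfrak A_X$ and principal symbol $\mathfrak a_1=\sqrt\gamma\,|\xi|_\gamma$, such that $\rho$ is smoothing along every smooth path in $\mathcal E$. Each homogeneous component $\mathfrak a_{1-j}(x,\xi)$ of its symbol is a smooth function of finitely many derivatives of $X$ at $x$.*

The next lemma says how much geometry the symbol contains.

**Lemma 2.** *Suppose $j^{r-1}(X)=j^{r-1}(Y)$ for some $r\ge1$, and let $q=\partial_t^r(\gamma_t^Y-\gamma_t^X)|_{t=0}$. Then $\mathfrak A_Y-\mathfrak A_X\in\mathrm{Op}^{1-r}$, with principal symbol*

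$$
\Big(\frac{-i}{2|\xi|_\gamma}\Big)^{r}\,\frac{\sqrt\gamma\,|\xi|_\gamma}{2}\Big(\operatorname{tr}_\gamma q-\frac{q^{ij}\xi_i\xi_j}{|\xi|_\gamma^2}\Big). \tag{4}
$$

*For every $r\ge0$, the equality $j^r(X)=j^r(Y)$ implies $\mathfrak A_Y-\mathfrak A_X\in\mathrm{Op}^{-r}$. The converse holds if $d\ge2$.*

Both lemmas are proved in Appendix A.

### B. The matter field Hilbert space

Let $\mathcal H_\phi$ be the bosonic Fock space over $L^2(\Sigma,dx)$, with annihilation operator $\hat a(x)$ and vacuum $|0\rangle$.

Call $A=E+iF\in\mathrm{Op}^1$ *admissible* if $E$ and $F$ are real and symmetric, and $E$ is elliptic and strictly positive. Powers of such an $E$ are classical pseudodifferential operators [18], and they depend smoothly on parameters when $E$ does. Define

$$
R_A(\phi,\pi)=z:=(2E)^{-1/2}(\bar A\phi+i\pi),\qquad\text{so that}\qquad \phi=(2E)^{-1/2}(z+\bar z). \tag{5}
$$

This is a bijection from smooth real data onto smooth complex functions. It takes $\int(\phi\pi'-\pi\phi')$ to $2\operatorname{Im}\langle z,z'\rangle$. Substituting $z\to\hat a$ therefore gives a representation of the canonical commutation relations:

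$$
\hat\phi_A=(2E)^{-1/2}(\hat a+\hat a^\dagger),\qquad
\hat\pi_A=-i(E/2)^{1/2}(\hat a-\hat a^\dagger)+F\hat\phi_A. \tag{6}
$$

We use Shale's theorem in the following form [19]. Let $Sz=\alpha z+\beta\bar z$ be a bounded symplectic bijection. A unitary with $\hat U^\dagger\hat a\hat U=\alpha\hat a+\beta\hat a^\dagger$ exists if and only if $\|\beta\|_2<\infty$. It is unique up to a phase, and

$$
\hat U|0\rangle=c\,e^{\frac12\hat a^\dagger Z\hat a^\dagger}|0\rangle,\qquad Z=\beta\bar\alpha^{-1},\quad c\ne0. \tag{7}
$$

**Lemma 3.** *The representations defined by admissible $A$ and $A'$ are unitarily equivalent if and only if $A'-A\in\mathrm{Op}^{-r_*}$.*

*Proof.* By Eq. (5), the map $R_{A'}R_A^{-1}$ has

$$
\beta=\tfrac12E'^{-1/2}(\bar A'-\bar A)E^{-1/2},\qquad\alpha=E'^{-1/2}E^{1/2}+\beta. \tag{8}
$$

Both are bounded. If $A'-A$ has exact order $k\in\mathbb Z$, then $\beta$ has exact order $k-1$. The condition $2(k-1)<-d$ is equivalent to $k\le-r_*$. ∎

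We now choose an admissible operator for each slice. Set $r=r_*+2$. Quantize $\sum_{j\le r}\mathfrak a_{1-j}$ using a fixed atlas, partition of unity and cutoff near $\xi=0$. Write the symmetric part of the result as $E_0+iF$ with $E_0,F$ real, and put

$$
A_X:=E+iF,\qquad E:=(E_0^2+e^{-\Lambda})^{1/2}. \tag{9}
$$

The operator under the root is elliptic, nonnegative and injective, hence strictly positive. The operators $E$ and $E_0$ have the same principal symbol and the same square modulo $\mathrm{Op}^{-\infty}$, so $E-E_0$ is smoothing.

Thus $A_X$ is admissible, is smooth along smooth paths, and satisfies

$$
A_X-\mathfrak A_X\in\mathrm{Op}^{-r}. \tag{10}
$$

By Lemma 2 it depends on $X$ only through $j^{r}(X)$. We write $R_X$, $\hat\phi_X$ and $\hat\pi_X$ for the associated objects.

### C. The Hamiltonians

For real data, Eq. (5) reads $z=i(2E)^{-1/2}\bar w$. Equation (3) with $A=A_{X_s}$ then becomes

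$$
i\dot z=hz+B\bar z, \tag{11}
$$

$$
B=-\tfrac12E^{-1/2}\bar\rho\,E^{-1/2},\qquad
h=E^{-1/2}(\bar A\nu-iL^T)E^{1/2}+i\,\partial_s(E^{-1/2})\,E^{1/2}+B. \tag{12}
$$

Both operators depend only on $X$ and, linearly, on $v$. Since $\rho^T=\rho$, we have $B^T=B$. The operator $h\in\mathrm{Op}^1$ is formally self-adjoint, because

$$
E^{1/2}(h-h^\dagger)E^{1/2}=-i\big(\dot E+E\nu F+F\nu E+EL+L^TE\big)+\tfrac12(\rho-\bar\rho)=0 .
$$

Lemma 1 and Eq. (10) give $\rho\in\mathrm{Op}^{1-r}$. Hence $\Lambda B\in\mathrm{Op}^{-r_*-1}$, and

$$
\|\Lambda B\|_2<\infty\quad\text{for every lapse and shift.} \tag{13}
$$

Let $\Pi'$ be the embedding momentum at fixed $z$. In these variables the constraint (1) is $\Pi'[v]+\langle z,hz\rangle+\operatorname{Re}\langle z,B\bar z\rangle$. We quantize its matter part by normal ordering:

$$
\hat H_X[v]:=\hat a^\dagger h\hat a+\tfrac12\big(\hat a^\dagger B\hat a^\dagger+\hat a\bar B\hat a\big). \tag{14}
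$$

Let $\mathcal D$ be the domain of $\hat G:=1+\hat a^\dagger\Lambda\hat a$. It depends on neither $X$ nor $v$.

**Theorem 1.**

*(i) Every $\hat H_X[v]$ is defined and essentially self-adjoint on $\mathcal D$.*

*(ii) For each $X\in\mathcal E$ there is a unique unitary $\hat U(X)$ with $\langle0|\hat U(X)|0\rangle>0$ and*

$$
\hat U(X)^\dagger(\hat\phi_X,\hat\pi_X)\hat U(X)=T(X,X_0)(\hat\phi_{X_0},\hat\pi_{X_0}). \tag{15}
$$

*It maps $\mathcal D$ onto $\mathcal D$.*

*(iii) Let $Z_X$ be the operator in Eq. (7) for $\hat U(X)$, and define the anomaly potential*

$$
\theta_X[v]:=-\tfrac12\operatorname{Re}\operatorname{tr}\big(B_X[v]^\dagger Z_X\big). \tag{16}
$$

*For $\psi\in\mathcal D$ and any smooth path, $\hat U(X_s)\psi$ is continuously differentiable in norm, and*

$$
i\partial_s\hat U(X_s)\psi=\big(\hat H_{X_s}[\dot X_s]+\theta_{X_s}[\dot X_s]\big)\hat U(X_s)\psi . \tag{17}
$$

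*Proof.* Appendix B derives (i) from Eq. (13). It also shows that, along any piecewise smooth path starting at $X_0$, the operators (14) generate a unitary propagator $\hat V_s$ that maps $\mathcal D$ onto $\mathcal D$. On each smooth piece, its orbits in $\mathcal D$ are $C^1$ in norm and continuous in the graph norm of $\hat G$.

The flow of Eq. (11) is $S(X_s)=R_{X_s}T(X_s,X_0)R_{X_0}^{-1}$. It is bounded with bounded inverse, since $|\partial_s\|z\|^2|\le2\|B\|\,\|z\|^2$.

Let $\hat\Phi(z)=i\big(\hat a^\dagger(z)-\hat a(z)\big)$, with $\hat a(z)=\int\bar z\,\hat a$. For a smooth solution $z_s$ of Eq. (11), the commutation relations give

$$
i[\hat H,\hat\Phi(z_s)]=-\hat a(hz_s+B\bar z_s)-\hat a^\dagger(hz_s+B\bar z_s)=-\hat\Phi(\dot z_s)
$$

as forms on $\mathcal D$. Hence $\langle\hat V_s\psi'|\hat\Phi(z_s)|\hat V_s\psi\rangle$ is constant for $\psi,\psi'\in\mathcal D$. Since $\mathcal D$ is a core for $\hat\Phi(z)$, the unitary $\hat V_s$ implements $S(X_s)$. This is Eq. (15).

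It remains to fix the phase. Write $\hat V_s|0\rangle$ as in Eq. (7), with coefficient $c_s$. Only the last term of Eq. (14) contributes to

$$
i\dot c_s=\langle0|\hat H\hat V_s|0\rangle=\tfrac12\operatorname{tr}(B^\dagger Z_{X_s})\,c_s .
$$

Thus $\partial_s\arg c_s=\theta_{X_s}[\dot X_s]$. The operator $e^{-i\int_0^s\theta}\hat V_s$ therefore implements $S(X_s)$ and has positive vacuum expectation value. Only one unitary has these two properties, and they refer only to the endpoint $X_s$. This proves (ii) and (iii). ∎

We write $\hat U(Y,X):=\hat U(Y)\hat U(X)^\dagger$.

### D. The physical Hilbert space

A kinematical wave functional is a map $\Psi:\mathcal E\to\mathcal D$ that is $C^1$ in norm along smooth paths, with a derivative $\delta_v\Psi$ that depends only on the velocity. Functions of the embedding act by multiplication, and $\hat\Pi'[v]=-i\delta_v$. The constraints are

$$
\hat C[v]:=-i\delta_v+\hat H_X[v]+\theta_X[v]. \tag{18}
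$$

Consider the functionals $\hat U(X)\chi(X)$, where $\chi$ is a finite sum of vectors in $\mathcal D$ with smooth coefficient functions on $\mathcal E$. Equation (17) gives $\hat C[v]\hat U\chi=\hat U(-i\delta_v\chi)$. This space is therefore invariant under the constraints, and on it

$$
[\hat C[u],\hat C[v]]=-i\hat C\big[[u,v]\big] \tag{19}
$$

for all smooth vector fields $u,v$ on $\mathcal E$. For fields of fixed lapse and shift, Eq. (19) is the hypersurface deformation algebra without a Schwinger term.

The solutions of the constraints are exactly

$$
\Psi[X]=\hat U(X)\psi,\qquad\psi\in\mathcal D. \tag{20}
$$

Indeed, these are solutions by Theorem 1. Conversely, the generator in Eq. (17) is symmetric, so the difference of two solutions has constant norm along every path. A solution is thus fixed by its value at $X_0$.

It follows that

$$
\langle\Psi|\Psi'\rangle_{\rm phys}:=\langle\Psi[X]|\Psi'[X]\rangle
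$$

is independent of $X$. The completion $\mathcal H_{\rm phys}$ consists of the functionals (20) with $\psi\in\mathcal H_\phi$. No measure on $\mathcal E$ is needed to define it.

## IV. Matter relative to an embedding

### A. Conditional states and the Tomonaga-Schwinger equation

Define the reduction map and the conditional state by

$$
\mathcal R[X]\Psi:=\Psi[X]=:|\psi_\phi[X]\rangle .
$$

To discuss probabilities for the frame itself, let $\mu$ be any Borel probability measure on $\mathcal E$, and set $\mathcal H_\mu=L^2(\mathcal E,\mu)\otimes\mathcal H_\phi$.

**Theorem 2.**

*(i) Each $\mathcal R[X]:\mathcal H_{\rm phys}\to\mathcal H_\phi$ is unitary, and $\mathcal R[Y]\mathcal R[X]^{-1}=\hat U(Y,X)$.*

*(ii) If the conditional state lies in $\mathcal D$ on one slice, it does so on all slices, and for every deformation*

$$
i\delta_v|\psi_\phi[X]\rangle=\big(\hat H_X[v]+\theta_X[v]\big)|\psi_\phi[X]\rangle . \tag{21}
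$$

*Integrating this Tomonaga-Schwinger equation along any path from $X$ to $Y$ gives $\hat U(Y,X)$.*

*(iii) $\mathcal H_{\rm phys}$ embeds isometrically in $\mathcal H_\mu$ as the range of the orthogonal projector*

$$
(\hat P\Psi)[X]=\int d\mu(Y)\,\hat U(X,Y)\Psi[Y].
$$

*In a normalized physical state, the probability of a matter effect $\hat O$ given the embedding $X$ is $\langle\psi_\phi[X]|\hat O|\psi_\phi[X]\rangle$, for every choice of $\mu$.*

*Proof.* Parts (i) and (ii) follow from Eq. (20) and Theorem 1.

For (iii), $\hat U$ is strongly continuous along smooth paths. Every convergent sequence in the Fréchet manifold $\mathcal E$ has a subsequence that lies on a smooth path through its limit [20]. So $\hat U$ is strongly continuous on $\mathcal E$, and multiplication by $\hat U(X)$ is a unitary on $\mathcal H_\mu$.

This unitary maps the constant functionals onto $\mathcal H_{\rm phys}$ and conjugates $|1\rangle\langle1|\otimes\hat I$ into $\hat P$. The joint probability of $\hat O$ and of $X$ lying in a Borel set $\mathcal B$ is

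$$
\int_{\mathcal B}d\mu(X)\,\langle\Psi[X]|\hat O|\Psi[X]\rangle .
$$

The marginal distribution of $X$ is $\mu$, so the integrand is the conditional probability. ∎

### B. Relational observables and the Heisenberg picture

For a bounded operator $\hat O$ on $\mathcal H_\phi$, the relational Dirac observable is $\hat{\mathcal O}[X]=\mathcal R[X]^{-1}\hat O\,\mathcal R[X]$. Reducing it at $X_0$ gives the Heisenberg operator $\hat U(X)^\dagger\hat O\,\hat U(X)$. The maps involved are unitary, so the three relational descriptions of Refs. [3,21] are equivalent in every dimension.

By Eq. (15), the Heisenberg images of $(\hat\phi_X,\hat\pi_X)$ are the Cauchy data on $X$ of a single Klein-Gordon field on $\mathcal M$. To identify its representation we use two known results.

- Applying the recipe (9) to the full symbol of $\mathfrak A_{X_0}$ yields a Fock vacuum that is a pure Hadamard state [14].
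- For compact $\Sigma$, all pure quasifree Hadamard states define unitarily equivalent representations, because their two-point functions differ by smooth kernels [22].

By Eq. (10) and Lemma 3, our representation belongs to this class. The Page-Wootters theory is therefore unitarily equivalent to the standard Hadamard quantization on $(\mathcal M,g)$.

### C. When a fixed representation suffices

In Ref. [3] the operators $\hat\phi$ and $\hat\pi$ do not depend on the embedding. We now determine when this is possible. Following Ref. [7], call the evolution from $X$ to $Y$ *implementable* if a unitary on the Hadamard Fock space conjugates the Cauchy data of the Heisenberg field on $X$ into its Cauchy data on $Y$.

**Theorem 3.** *Let $X,Y\in\mathcal E$. For $d=1$ the evolution from $X$ to $Y$ is always implementable. For $d\ge2$ it is implementable if and only if*

$$
j^{\lfloor d/2\rfloor}(X)=j^{\lfloor d/2\rfloor}(Y). \tag{22}
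$$

*In 2+1 and 3+1 dimensions, this means $\gamma^X=\gamma^Y$ and $K^X=K^Y$.*

*Proof.* By Eq. (15), the Heisenberg data on $X$ are unitarily equivalent to $(\hat\phi_X,\hat\pi_X)$, and likewise for $Y$. By Lemma 3 and Eq. (10), implementability is therefore equivalent to $\mathfrak A_Y-\mathfrak A_X\in\mathrm{Op}^{-r_*}$.

For $d\ge2$, Lemma 2 turns this into Eq. (22). For $d=1$ we have $r_*=0$, and the principal symbol $\sqrt\gamma\,|\xi|_\gamma$ does not depend on $\gamma$. ∎

**Corollary.** *Let $d\ge2$, and let $\mathcal M$ be a maximal globally hyperbolic Ricci-flat spacetime, such as the flat $\mathbb R\times\mathbb T^d$ of Ref. [7]. Evolution from $X$ to $Y$ is implementable if and only if $Y=f\circ X$ for a time-orientation-preserving isometry $f$.*

*Proof.* Such an isometry preserves all jets. Conversely, Eq. (22) implies that $X$ and $Y$ induce the same data $(\gamma,K)$. Two maximal developments of the same vacuum data are related by an isometry that intertwines the embeddings [23]. ∎

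The necessary condition of Ref. [13] is equality of the principal symbols, which for $d\ge2$ means $\gamma^X=\gamma^Y$. It is insufficient even in flat space. Take a nonconstant function $u$ on $\mathbb T^d$ with $|\nabla u|<1$. The slices $x\mapsto(\pm u(x),x)$ have the same metric and opposite, nonzero extrinsic curvatures. They therefore carry inequivalent representations.

Theorem 3 shows that the embedding dependence in Eq. (6) is unavoidable. Any Schrödinger picture equivalent to the Hadamard theory must distinguish slices that violate Eq. (22). No unitary can move between such slices while fixing $\hat\phi$ and $\hat\pi$, which is why Eq. (18) quantizes $\Pi'$ and not $\Pi$.

This minimal dependence is also attained. By Lemma 3, taking $r=r_*$ in Eq. (9) already makes all finite evolutions unitary. The two further orders serve only to obtain the differential equation (21) on a fixed domain.

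## V. Changes of embedding frame and particle creation

### A. Frame changes

In Ref. [3], two embedding frames are displaced together by the constraints, so their relative displacement is gauge invariant. Since $\mathcal E$ has no linear structure, we model a relative configuration by a bijection $\sigma$ of $\mathcal E$: frame 2 is at $\sigma(X)$ when frame 1 is at $X$.

Let these bijections range over a measure space $(\mathcal S,d\sigma)$, with $\sigma\mapsto\sigma^{-1}(Y)$ measurable for each $Y$. Physical states $\Psi_\sigma$ form $L^2(\mathcal S;\mathcal H_{\rm phys})$. Conditioning on frame 1 at $X$ gives $\Psi_\sigma[X]$. Conditioning on frame 2 at $Y$ gives $\Psi_\sigma[\sigma^{-1}Y]$. By Theorem 2, the change of frame is the unitary

$$
\hat W_{1\to2}=\int^\oplus d\sigma\;\hat U(\sigma^{-1}Y,X). \tag{23}
$$

### B. A bound on particle creation

Let $\hat{\mathsf n}=\int\hat a^\dagger\hat a$, and let $\alpha,\beta$ be the Bogoliubov coefficients of $\hat U(Y,X)$. The state $|0\rangle$ on $X$ contains $\mathsf n(Y,X)=\|\beta\|_2^2$ quanta on $Y$. Define

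$$
\ell(X,Y)=\inf\int ds\,\big\|B_{X_s}[\dot X_s]\big\|_2 ,
$$

where the infimum is over paths from $X$ to $Y$. It is finite by Eq. (13), and

$$
\mathsf n(Y,X)\le\sinh^2\ell(X,Y). \tag{24}
$$

To see this, differentiate $\mathsf n$ along a path. Only the pair terms of Eq. (14) fail to commute with $\hat{\mathsf n}$. Using $\|\alpha\|^2=1+\|\beta\|^2\le1+\mathsf n$, we find

$$
|\dot{\mathsf n}|\le2|\langle\hat a\bar B\hat a\rangle|=2|\operatorname{tr}(B^\dagger\alpha\beta^T)|\le2\|B\|_2\sqrt{\mathsf n(1+\mathsf n)} .
$$

Integration gives Eq. (24).

Now suppose that the state relative to frame 2 is $\chi(\sigma)|0\rangle$. By Eq. (23), frame 1 finds

$$
\langle\hat{\mathsf n}\rangle=\int d\sigma\,|\chi(\sigma)|^2\,\mathsf n(X,\sigma^{-1}Y)\le\sup_{\sigma:\,\chi(\sigma)\neq0}\sinh^2\ell(X,\sigma^{-1}Y). \tag{25}
$$

This extends the frame-dependent particle number of Ref. [3] to all dimensions, with an integrand that is always finite.

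### C. The divergence in a fixed representation

Suppose instead that one counts quanta on $Y$ with the ladder operators defined by $A_X$. For $d\ge2$, the result is infinite unless Eq. (22) holds. We compute the rate for $d=3$ and $\gamma^X=\gamma^Y=\gamma$, where the leading-order test detects no problem.

Let $\kappa=K^Y-K^X$. Let $P_\lambda$ be the spectral projector of $\epsilon=\gamma^{1/4}(1-\Delta_\gamma)^{1/2}\gamma^{-1/4}$ onto $[0,\lambda]$. The number of quanta in these modes is

$$
\mathsf n_\lambda=\frac{\lambda}{240\pi^2}\int_\Sigma dx\,\sqrt\gamma\,\big(\kappa_{ij}\kappa^{ij}+3(\operatorname{tr}\kappa)^2\big)+o(\lambda). \tag{26}
$$

To derive this, let $\alpha_0,\beta_0$ be the coefficients of $R_XR_Y^{-1}$. Then $\mathsf n_\lambda=\|P_\lambda(\alpha_0\beta+\beta_0\bar\alpha)\|_2^2$. Since $\beta$ is Hilbert-Schmidt and $\alpha\alpha^\dagger-1$ is trace class,

$$
\mathsf n_\lambda^{1/2}=\|P_\lambda\beta_0\|_2+O(1).
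$$

By Eqs. (4) and (8), $\epsilon\beta_0\beta_0^\dagger\epsilon\in\mathrm{Op}^0$ has principal symbol

$$
\tfrac1{16}\big(\operatorname{tr}\kappa-\kappa^{ij}\xi_i\xi_j/|\xi|_\gamma^2\big)^2 .
$$

Its angular average is $\big(\kappa_{ij}\kappa^{ij}+3(\operatorname{tr}\kappa)^2\big)/120$.

For $O\in\mathrm{Op}^0$ with principal symbol $p$, the local Weyl law [24] states that

$$
\operatorname{tr}(P_\lambda O)=(2\pi)^{-3}\int_{|\xi|_\gamma\le\lambda}p\,dx\,d\xi+o(\lambda^3).
$$

Applying it and removing the two factors of $\epsilon$ by summation by parts gives Eq. (26).

## VI. Discussion and outlook

The Page-Wootters description of a free scalar field holds beyond 1+1 dimensions and on curved backgrounds. Its constraints exist in infinitesimal form and close, and its conditional states obey the Tomonaga-Schwinger equation on one separable Hilbert space. What must be given up is an embedding-independent representation of the matter fields, and Theorem 3 says exactly how much dependence is required.

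In 3+1 dimensions that dependence is on the full pair $(\gamma,K)$. This bears on canonical gravity, where the two are conjugate variables. The example in Sec. IV C shows that no matter representation assigned to the three-metric alone can be of Hadamard class on all slices, even of flat spacetime.

The construction has limits.

- The field is free. Among noncompact slices, only the case of Appendix C is covered.
- The Hamiltonians are pseudodifferential and are not smeared stress tensors. Causal propagation of the fields is nevertheless exact, by Eq. (15).
- The potential $\theta$ refers to $X_0$. We have not shown that it can be made local, as it can in 1+1 dimensions [4].
- We do not claim that $-i\delta_v$ is symmetric on $\mathcal H_\mu$. The physical inner product does not require it.
- The finite particle numbers in Eq. (25) depend on the choices made in Eq. (9), as with any adiabatic notion of particle. Theorem 3 and Eq. (26) do not.

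Natural next steps are a local form of $\theta$, and frames made of dynamical matter.

## Appendix A: Symbol calculations

### 1. Proof of Lemma 1

*Solution along a foliation.* Take a path with $N>0$, which for small $s$ foliates a neighborhood of its initial slice. The degree-two part of $\rho=0$ is $\nu\mathfrak a_1^2=N\sqrt\gamma\,|\xi|_\gamma^2$, and we choose the positive root.

For $j\ge1$, the unknown $\mathfrak a_{1-j}$ cancels from $AL+L^TA$ in degree $2-j$. The equation in that degree therefore expresses $2\nu\mathfrak a_1\mathfrak a_{1-j}$ through the $\mathfrak a_{1-l}$ with $l<j$, the coefficients of Eq. (2), and their derivatives. So there is a solution $A(s)$, unique modulo $\mathrm{Op}^{-\infty}$. Its transpose solves the same equation with the same principal symbol, and hence $A^T=A$ modulo $\mathrm{Op}^{-\infty}$.

Define $\mathfrak A_X$ as the value at $t=0$ of this solution for the Gaussian foliation based on $X$. The recursion shows that its components depend smoothly on finite jets of $X$.

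*A property that does not refer to the foliation.* Let $\mathcal N^+$ be the half of the null cone in $T^*\mathcal M$ on which $k(n)<0$. We claim that, on any leaf and for any distribution $f$, the solution with data $(f,-iAf)$ has wave front set in $\mathcal N^+$.

In Eq. (3), $w$ vanishes initially and the source $\rho\phi$ is smooth. The operator $iA\nu-L^T$ has imaginary principal symbol, so the energy estimates for first-order hyperbolic equations make $w$ smooth [24, Sec. 23.1]. Thus

$$
(\partial_s-L+i\nu A)\phi=\nu w\in C^\infty .
$$

The wave front set of $\phi$ consists of null covectors $k=(\tau,\xi)$, and these have $\xi\ne0$. There $A$ acts microlocally as a pseudodifferential operator on spacetime [24, Thm. 18.1.35]. It follows that $\tau-N^i\xi_i+N|\xi|_\gamma=0$, that is, $k(n)=-|\xi|_\gamma$. Propagation of singularities extends the claim to all of $\mathcal M$.

*Independence of the foliation.* Let $A$ and $A'$ arise on the same slice from two foliations. For a distribution $f$, put $u=(A'-A)f$. By the claim, the solution with data $(0,iu)$ has wave front set in $\mathcal N^+$.

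Since $A+\bar A$ is elliptic, there is an $f_1$ with $(A+\bar A)f_1=-u$ modulo $C^\infty$. Then

$$
(f_1,i\bar Af_1)=(f_1,-iAf_1)-(0,iu)\quad\text{modulo }C^\infty .
$$

The right side generates a solution with wave front set in $\mathcal N^+$. The left side is the complex conjugate of $(\bar f_1,-iA\bar f_1)$, so it generates one with wave front set in $-\mathcal N^+$. That solution is therefore smooth, and so are $f_1$ and $u$.

Hence $A'-A$ is smoothing. It follows that $A(s)=\mathfrak A_{X_s}$ along every path with $N>0$.

*Arbitrary deformations.* At fixed $X$, every homogeneous component of $\rho$ computed from $\mathfrak A$ is linear in $v$. It vanishes whenever $N>0$. Every $v$ is a difference of two deformations with positive lapse, so it vanishes for all $v$. ∎

### 2. Proof of Lemma 2

Let $A(t)$ and $A'(t)$ be the solutions along the Gaussian foliations of $X$ and $Y$. Let $D=A'-A$ have symbol components $e_{1-j}(t)$. Subtracting the two equations $\rho=0$ gives, modulo $\mathrm{Op}^{-\infty}$,

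$$
i\dot D+A'\nu'D+D\nu'A=(Q'-Q)-A(\nu'-\nu)A .
$$

Every symbol component on the right is $O(t^r)$. Expanding $\sqrt\gamma\,|\xi|_\gamma$ gives

$$
e_1=\frac{t^r}{r!}\,\frac{\sqrt\gamma\,|\xi|_\gamma}2\Big(\operatorname{tr}_\gamma q-\frac{q^{ij}\xi_i\xi_j}{|\xi|_\gamma^2}\Big)+O(t^{r+1}).
$$

Let $1\le j\le r$, and assume $e_{1-l}=O(t^{r-l})$ for $l<j$. In degree $2-j$, the left side consists of $i\dot e_{2-j}$, of $\nu'(\mathfrak a_1+\mathfrak a_1')e_{1-j}$, and of terms linear in the $e_{1-l}$ with $l<j$ and their $(x,\xi)$ derivatives. The last terms are $O(t^{r-j+1})$. Since $\nu'(\mathfrak a_1+\mathfrak a_1')=2|\xi|_\gamma+O(t)$, we obtain

$$
e_{1-j}=\frac{-i}{2|\xi|_\gamma}\,\dot e_{2-j}+O(t^{r-j+1})=O(t^{r-j}).
$$

By induction, $e_{1-j}(0)=0$ for $j<r$, and $e_{1-r}(0)$ is given by Eq. (4). Using this with $r+1$ in place of $r$ proves the stated implication.

For the converse, let $d\ge2$. Equality of the principal symbols gives equality of $(\det\gamma)\gamma^{ij}$. The determinant of this matrix is $(\det\gamma)^{d-1}$, so the metrics agree.

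At each later order, the vanishing of Eq. (4) for all $\xi$ gives $q=(\operatorname{tr}_\gamma q)\gamma$. Its trace is $(d-1)\operatorname{tr}_\gamma q=0$, so $q=0$. Induction on the order completes the proof. ∎

## Appendix B: Self-adjointness and the propagator

Let $h\in\mathrm{Op}^1$ be formally self-adjoint, and let $B=B^T$ satisfy Eq. (13). Both depend smoothly on $s$ in a compact interval, and all constants below are uniform in $s$. We first compute on finite-particle vectors with smooth wave functions, which form a core for every power of $\hat G$.

*Bounds.* The operators $h\Lambda^{-1}$ and $\Lambda^{-1/2}h\Lambda^{-1/2}$ are bounded. On a many-particle sector this gives $h_j^2\le c^2\Lambda_j^2$ and $h_jh_k\le c^2\Lambda_j\Lambda_k$ for $j\ne k$. Summing over $j,k$ yields $\|\hat a^\dagger h\hat a\,\psi\|\le c\|\hat G\psi\|$. Each pair term is bounded by $\|B\|_2\|(\hat{\mathsf n}+2)\psi\|$.

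The commutator $i[\hat G,\hat H]$ again has the form (14), with coefficients $i[\Lambda,h]\in\mathrm{Op}^1$ and $i(\Lambda B+B\Lambda)$. The latter is Hilbert-Schmidt. Therefore

$$
\|\hat H\psi\|+\|[\hat G,\hat H]\psi\|\le c\|\hat G\psi\| . \tag{B1}
$$

The same estimates show that $\hat H(s)\hat G^{-1}$ is continuous in norm. By closure, $\hat H$ maps the domain of $\hat G^2$ into $\mathcal D$.

A symmetric operator bounded by $\hat G$ is also bounded by it as a form. Nelson's commutator theorem [25] requires exactly an operator bound on $\hat H$ and a form bound on $[\hat G,\hat H]$. It gives essential self-adjointness on $\mathcal D$.

*Existence.* We use a standard spectral cutoff argument. Let $\hat P_\lambda$ project onto $\hat G\le\lambda$. For $\psi\in\mathcal D$, solve $i\dot\psi_\lambda=\hat P_\lambda\hat H\hat P_\lambda\psi_\lambda$ with $\psi_\lambda(s_0)=\hat P_\lambda\psi$. Equation (B1) gives

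$$
\|\hat G\psi_\lambda(s)\|\le e^{c|s-s_0|}\|\hat G\psi\| . \tag{B2}
$$

For $\lambda'>\lambda$,

$$
\big|\partial_s\|\psi_{\lambda'}-\psi_\lambda\|^2\big|\le2\big|\langle(1-\hat P_\lambda)\psi_{\lambda'}|\hat H\psi_\lambda\rangle\big|\le\frac{c'}\lambda\|\hat G\psi\|^2 .
$$

So $\psi_\lambda$ converges uniformly to a limit $\psi_s$. The limit obeys Eq. (B2), $\hat G\psi_s$ is weakly continuous, and $\psi_s=\psi-i\int_{s_0}^s\hat H\psi_{s'}\,ds'$.

*Uniqueness and regularity.* Symmetry of $\hat H$ makes the norm of any such solution constant, which gives uniqueness. Solving in both directions then gives a unitary propagator that maps $\mathcal D$ onto $\mathcal D$.

Restarting Eq. (B2) at any $s_1$ gives $\limsup_{s\to s_1}\|\hat G\psi_s\|\le\|\hat G\psi_{s_1}\|$. Together with weak continuity, this makes $\hat G\psi_s$ continuous in norm. Hence $\psi_s$ is $C^1$. ∎

## Appendix C: Minkowski space

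Let $\mathcal M$ be Minkowski space, $m>0$, $\Sigma=\mathbb R^d$ and $X_0(x)=(0,x)$. Restrict $\mathcal E$ to embeddings that equal $X_0$ outside a fixed ball of arbitrary radius, and use Schwartz test functions. Theorems 1–3 then hold, with the Poincaré-invariant Fock representation as the reference representation. The changes to the proofs are as follows.

Let $\mathrm{Op}^k$ consist of operators whose symbols are classical in $\xi$ and obey

$$
|\partial_x^a\partial_\xi^bp|\le C_{ab}\langle x\rangle^{-|a|}\langle\xi\rangle^{k-|b|}.
$$

Let $\mathrm{Op}^k_0$ be the ideal of those whose symbols decrease rapidly in $x$. The Hilbert-Schmidt criterion $2k<-d$ holds in this ideal.

Lemmas 1 and 2 are identities between local symbols. They follow from the compact case by placing the ball in a large flat torus.

Put $\omega=(m^2-\Delta)^{1/2}$. In the construction of Eq. (9), start from $\omega$ plus the quantization of $\sum_{j\le r}(\mathfrak a^X_{1-j}-\mathfrak a^{X_0}_{1-j})$, a symbol with compact support in $x$. Replace $e^{-\Lambda}$ by $e^{\Delta-|x|^2}$, which is real, positive and injective and has a Schwartz kernel.

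The operator under the root is then elliptic, including at spatial infinity. It has essential spectrum $[m^2,\infty)$ and trivial kernel, so it is strictly positive. Its powers belong to the calculus, and their symbols are given, modulo Schwartz kernels, by the usual local expansions [26]. Hence $A_X-\omega\in\mathrm{Op}^1_0$, and Lemma 3 applies to these operators.

The coefficients of $\nu$, $L$ and $Q$ have compact support, and $\dot A\in\mathrm{Op}_0^1$. Thus $B\in\mathrm{Op}_0^{-r}$, and Eq. (13) holds. Appendix B does not use compactness. Finally, $A_{X_0}-\omega$ has a Schwartz kernel, so Lemma 3 identifies the representation with the standard one.
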